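\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dt}{\widetilde{D}}

\begin{document}
\title[The Denjoy--Young--Saks theorem for Riemann derivatives]{The Denjoy--Young--Saks theorem for generalized Riemann derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Marcinkiewicz, Zygmund, and Ash, a measurable function is $n$ times Peano differentiable at almost every point where an $n$-th generalized Riemann difference quotient
\[
\frac1{h^n}\sum_{i=0}^m a_if(x+b_ih)
\]
stays bounded as $h\to0$. We prove that, for $n\geq3$, a bound from below as $h\to0^+$ is enough. Thus, at almost every point, either the Peano derivative exists or the quotient oscillates between $-\infty$ and $+\infty$ on both sides. This is part of an extension of the Denjoy--Young--Saks theorem to every generalized Riemann derivative, of every order and in any number of variables. We also prove the approximate and $L^p$ versions, and determine exactly for which differences of orders one and two further alternatives occur.
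\end{abstract}
\maketitle

\noindent
Let $n$ be a positive integer. Real \emph{nodes} $b_0<b_1<\dots<b_m$ and non-zero real \emph{coefficients} $a_0,\dots,a_m$ define an $n$-th \emph{generalized Riemann difference}
\[
Df(x,h)=\sum_{i=0}^m a_if(x+b_ih)
\]
when $\sum_i a_ib_i^k=0$ for $0\leq k<n$ and $\sum_ia_ib_i^n=n!$. The limit of $Df(x,h)/h^n$ as $h\to0$ is the corresponding \emph{generalized Riemann derivative}. The nodes $0,1,\dots,n$ give the Riemann difference $\Delta_n$, and the nodes $-\frac n2,-\frac n2+1,\dots,\frac n2$ give the symmetric Riemann difference $\Delta_n^s$.

A function $f$ is \emph{$n$ times Peano differentiable} at $x$ if $f(y)-P(y)=o(|y-x|^n)$ as $y\to x$, for a polynomial $P$ of degree at most $n$ with $P(x)=f(x)$. All $n$-th generalized Riemann derivatives then exist at $x$. A converse at a single point needs strong assumptions: the GGR Theorem \cite{AC2} and its generalization by Catoiu and Fejzi\'c \cite{CF} assume $n-1$ Peano derivatives and the existence of a list of limits whose length grows with $n$. If null sets are neglected, then it is enough that one quotient $Df(x,h)/h^n$ be bounded \cite{MZ,As}.

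For the ordinary first derivative, much more is known. The Denjoy--Young--Saks theorem lists all possible configurations of the upper and lower limits of the difference quotient outside a null set, and its essential content is that a bound in \emph{one direction} already forces a form of differentiability. The purpose of this paper is to obtain the same description for every generalized Riemann derivative.

Call $D$ \emph{mixed} if the coefficients at its non-zero nodes do not all have the same sign. Every difference of order $n\geq3$ is mixed, because $\sum_ia_ib_i^2=0$. So are $\Delta_2$ and all differences for which $0$ is not a node. The differences $\Delta_1$ and $\Delta_2^s$ are not mixed.

\begin{theorem}\label{T1}
Let $D$ be a mixed $n$-th generalized Riemann difference, for instance any one with $n\geq3$, and let $f:\R\to\R$ be measurable. At almost every $x$, either $f$ is $n$ times Peano differentiable, or
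\[
\liminf\frac{Df(x,h)}{h^n}=-\infty\quad\text{and}\quad\limsup\frac{Df(x,h)}{h^n}=+\infty,
\]
both as $h\to0^+$ and as $h\to0^-$.
\end{theorem}

No continuity, integrability, or differentiability of lower order is assumed.

The full result includes the differences that are not mixed, and it holds in $\R^d$, with $x,h\in\R^d$ in the definitions above. A \emph{cone} is a non-empty open set $\Gamma\subset\R^d\setminus\{0\}$ invariant under positive dilations. We write $\Gamma_r=\{h\in\Gamma:|h|<r\}$, $|E|$ for Lebesgue measure, and $a^-=\max(-a,0)$. A measurable $f$ is \emph{$n$ times approximately Peano differentiable} at $x$ if there is a polynomial $P$ of degree at most $n$, with $P(x)=f(x)$, such that $\{y:|f(y)-P(y)|\leq\theta|y-x|^n\}$ has density $1$ at $x$ for every $\theta>0$. Such a $P$ is unique.

\begin{theorem}[The Generalized Denjoy--Young--Saks Theorem]\label{T2}
Let $D$ be an $n$-th generalized Riemann difference and let $f:\R^d\to\R$ be measurable. At almost every $x$, exactly one of the following holds, the limits being taken as $h\to0$ within the cone.
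\begin{enumerate}
\item[(i)] $f$ is $n$ times Peano differentiable at $x$.
\item[(ii)] In every cone, $Df(x,h)/|h|^n$ has lower limit $-\infty$ and upper limit $+\infty$.
\item[(iii)] $f$ is $n$ times approximately Peano differentiable at $x$, with polynomial $P$, and in every cone $D(f-P)(x,h)/|h|^n$ has lower limit $0$ and upper limit $+\infty$.
\item[(iv)] Statement {\rm(iii)} holds for $-f$.
\end{enumerate}
Each of {\rm(iii)} and {\rm(iv)} can occur on a set of positive measure if and only if $D$ is not mixed.
\end{theorem}

For $d=1$ and $D=\Delta_1$, these are the four classical alternatives. The main step toward Theorem~\ref{T2} is the following result. It holds for all differences, and it allows the one-sided bound to fail for a fixed proportion of the increments at every scale.

\begin{theorem}[The Generalized Denjoy--Khintchine Theorem]\label{T3}
For each $n$-th generalized Riemann difference $D$ and each cone $\Gamma\subset\R^d$, there is an $\eps_0>0$ with the following property. A measurable $f:\R^d\to\R$ is $n$ times approximately Peano differentiable at almost every $x$ for which there is a finite $M=M(x)$ such that
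\begin{equation}\label{hyp}
|\{h\in\Gamma_r: Df(x,h)<-Mr^n\}|\leq\eps_0r^d\quad\text{for all small }r>0.
\end{equation}
\end{theorem}

There is also a version in the mean. For $0<p<\infty$, we say that $f$ is \emph{$n$ times Peano differentiable in $L^p$} at $x$ if $\int_{B(x,r)}|f-P|^p=o(r^{np+d})$ for a polynomial $P$ of degree at most $n$.

\begin{theorem}\label{T4}
Let $D$ be a mixed $n$-th generalized Riemann difference, $\Gamma$ a cone, and $0<p<\infty$. A measurable $f:\R^d\to\R$ is $n$ times Peano differentiable in $L^p$ at almost every $x$ where
\begin{equation}\label{hypp}
\int_{\Gamma_r}\bigl(Df(x,h)^-\bigr)^p\,dh=O(r^{np+d})\quad\text{as }r\to0.
\end{equation}
If $Df(x,h)^-$ is replaced by $|Df(x,h)|$, then $D$ need not be mixed.
\end{theorem}

Theorem~\ref{T3} is proved in Section~\ref{S3}. The other three theorems are proved in Section~\ref{S4}, which ends with applications to infinite derivatives, trigonometric series, and quantum derivatives. The next examples illustrate the statements and their hypotheses.

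\begin{example}
Let $f:\R\to\R$ be measurable, and suppose that for each $x$ in a set $E$,
\[
f(x+2h)-4f(x+h)+6f(x)-4f(x-h)+f(x-2h)\geq0\quad\text{for }0<h<\delta(x).
\]
By Theorem~\ref{T1}, $f$ is four times Peano differentiable almost everywhere on $E$. The set $E$ may be nowhere dense.
\end{example}

\begin{example}\label{E2}
Suppose that $D$ is not mixed, and let $f=\pm\chi_{\mathbb Q^d}$, where the sign is that of the coefficients at the non-zero nodes. At $x\notin\mathbb Q^d$, the function $f$ is $n$ times approximately Peano differentiable with $P=0$, and $Df(x,h)\geq0$ for all $h$. Every cone contains arbitrarily small $h$ with $Df(x,h)=0$, and arbitrarily small $h$ with $Df(x,h)\geq\min_i|a_i|$. So (iii) holds almost everywhere for $f$, and (iv) for $-f$.
\end{example}

\begin{example}
A discontinuous additive function $f:\R\to\R$ is nowhere continuous and has $\Delta_nf\equiv0$ for $n\geq2$. Hence measurability cannot be omitted.
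\end{example}

\subsection*{The main steps of the proof}
Suppose first that $f$ is integrable and that $Df(x,h)\geq-|h|^n$ for all $x$ and all small $h$. The integral of $Df(x,h)$ in $x$ against a smooth cutoff is $O(|h|^n)$. So the positive part of $Df$ is, on average, no larger than $O(|h|^n)$, and it follows that the $n$-th derivatives of $f$ are measures.

If the bound is known only on a Cantor set $F$, then no smooth cutoff is available, and the part of the integral coming from the gaps of $F$ is out of control. We deal with this in two ways. First, we integrate over the increments $|h|<\rho(x)$, where $\rho$ is very small on $F$ and grows with a small slope $\kappa$ away from $F$. At this variable scale, the pairs $(x,h)$ about which nothing is known form a small proportion everywhere. Second, we discard the values of $f$ at the points that belong to too many such pairs, and replace them by the values of a nearly optimal smooth approximation of $f$.

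The first fundamental lemma, Theorem~\ref{F1}, bounds the cost of approximation by the integral of the absolute value of the difference. The second, Theorem~\ref{F2}, shows that the errors due to the variable scale and to the unknown pairs are small multiples of this same cost. They can therefore be absorbed, and only the negative part of $Df$ remains. When $\rho\to0$ on $F$, we find that $f$ agrees almost everywhere on $F$ with a function whose $n$-th derivatives are measures.

\subsection*{The context}
The theorems of Denjoy--Young--Saks and Denjoy--Khintchine for $\Delta_1$, and their first order analogues in several variables, are in Saks' book \cite[Ch.~IX]{Sa}. Khintchine \cite{Ki} treated the first symmetric derivative, also under a one-sided bound; see Thomson \cite{Th} for the later theory of symmetric derivates. The almost everywhere theory in higher order is due to Denjoy \cite{D}, to Marcinkiewicz and Zygmund \cite{MZ} for $\Delta_n^s$, and to Ash \cite{As} for general $D$, in the ordinary and $L^p$ senses, $p\geq1$. Fejzi\'c and Weil \cite{FW} repaired a measurability gap in these proofs. There are versions for symmetric derivatives in $L^p$ \cite{We}, for quantum derivatives \cite{ACR,AC}, and in several variables \cite{AC1}. These results on higher order differences assume a bound on the absolute value. We know of no earlier theorem that obtains differentiability from a one-sided bound for a difference of order $n\geq3$ on an arbitrary set, without a hypothesis of lower order. The recent papers \cite{AC2,CF,F,FF} concern the different problem of differentiability at one prescribed point.

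Several of our tools are classical. Lemma~\ref{whit} is a variant of Whitney's inequality \cite{Wh}, and Theorem~\ref{F1} is a variable-scale form of the comparison between $K$-functionals and moduli of smoothness \cite{JS}. The use of the distance to a set as a local scale goes back to Whitney and Marcinkiewicz; see \cite{St}. Lemma~\ref{CZ} is essentially due to Calder\'on and Zygmund \cite{CZ}. Lemma~\ref{slide} adapts the density argument of \cite{Ki,MZ,As}. The new ingredient is the absorption argument of Section~\ref{S2}.

\section{The first fundamental lemma}\label{S1}

Fix $D$ and $\Gamma$, and put $b=\max_i|b_i|$ and $\Lambda=2+5b$. Let $\mathcal P$ be the space of polynomials on $\R^d$ of degree less than $n$; it is annihilated by $D$. Balls are open. In Sections~\ref{S1} and~\ref{S2}, the letter $C$ denotes constants that depend only on $D$, $d$, and $\Gamma$.

\begin{lemma}\label{whit}
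For a ball $B$ of radius $s$, let $\Omega(B)$ be the set of pairs $(x,h)$ such that $h\in\Gamma_{s/4}$ and $x+b_ih\in B$ for all $i$. Then, for $u\in L^1(B)$,
\[
\min_{P\in\mathcal P}\int_B|u-P|\leq Cs^{-d}\iint_{\Omega(B)}|Du(x,h)|\,dx\,dh.
\]
\end{lemma}

\begin{proof}
By translation and scaling, we may take $B$ to be the unit ball. For each $y_0\in\overline B$, there are $i\in\{0,m\}$ and $h_0\in\Gamma_{1/4}$ such that
\[
y_0+(b_j-b_i)h_0\in B\quad\text{for all }j\neq i.
\]
Indeed, if $y_0\in B$, any small $h_0\in\Gamma$ will do. If $|y_0|=1$, take a direction in $\Gamma$ not orthogonal to $y_0$ and a small $h_0$ in that direction, and let $i=0$ if $h_0\cdot y_0<0$ and $i=m$ otherwise.

These inclusions persist for $y$ in a neighborhood $U$ of $y_0$ and $h$ in a ball $V\subset\Gamma_{1/4}$. Choose $\eta\in C_c^\infty(V)$ with integral $1$. For almost every $y\in U\cap B$,
\begin{equation}\label{rep}
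a_iu(y)=\int Du(y-b_ih,h)\eta(h)\,dh-\sum_{j\neq i}a_j\int u(y+(b_j-b_i)h)\eta(h)\,dh.
\end{equation}
The first term has $L^1(U\cap B)$ norm at most $\|\eta\|_\infty\|Du\|_{L^1(\Omega(B))}$. The sum is the convolution of $u\chi_B$ with a fixed function in $C_c^\infty(\R^d)$. Finitely many of the sets $U$ cover $\overline B$. By the Arzel\`a--Ascoli theorem, every bounded sequence $u_\ell$ in $L^1(B)$ with $Du_\ell\to0$ in $L^1(\Omega(B))$ therefore has a subsequence that converges in $L^1(B)$.

If the lemma fails, there is such a sequence with $\|u_\ell\|_1=\operatorname{dist}(u_\ell,\mathcal P)=1$. A subsequential limit $u$ has $\operatorname{dist}(u,\mathcal P)=1$ and $Du=0$ almost everywhere on $\Omega(B)$. By \eqref{rep}, $u$ has a smooth representative in $B$, and for this representative $Du=0$ throughout the open set $\Omega(B)$. Hence
\[
(\xi\cdot\nabla)^nu(x)=\lim_{t\to0^+}t^{-n}Du(x,t\xi)=0\qquad(x\in B,\ \xi\in\Gamma).
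\]
Since $\Gamma$ is open, all $n$-th derivatives of $u$ vanish. Thus $u\in\mathcal P$, a contradiction.
\end{proof}

\begin{definition}
Let $0<\kappa\leq1/(10\Lambda)$. A \emph{$\kappa$-scale} is a $\kappa$-Lipschitz function $\rho$ on $\R^d$ that lies between two positive constants. To it we attach
\[
W=\{(x,h):h\in\Gamma_{\rho(x)}\},\qquad w(x,h)=\rho(x)^{-n-d}\chi_W(x,h),\qquad d\mu=w\,dx\,dh.
\]
\end{definition}

It is essential that the constants $C$ below depend on neither $\kappa$ nor $\rho$.

Given a $\kappa$-scale, choose a maximal family of disjoint balls $B(z_\nu,\rho_\nu/10)$, where $\rho_\nu=\rho(z_\nu)$, and put
\[
B_\nu=B(z_\nu,\rho_\nu/2),\qquad B_\nu'=B(z_\nu,2\rho_\nu),\qquad B_\nu^*=B(z_\nu,\Lambda\rho_\nu).
\]
The Lipschitz condition gives
\begin{equation}\label{comp}
0.9\rho_\nu\leq\rho\leq1.1\rho_\nu\quad\text{on }B_\nu^*.
\end{equation}
Call $\lambda$ and $\nu$ \emph{neighbors} if $B_\lambda^*$ meets $B_\nu^*$. In that case $\rho_\lambda\leq\frac{11}9\rho_\nu$, and a comparison of volumes shows that each index has at most $C$ neighbors. By maximality, each $x$ satisfies $|x-z_\nu|<(\rho(x)+\rho_\nu)/10$ for some $\nu$, and then $|x-z_\nu|<\rho_\nu/4$. Consequently, there is a partition of unity $\varphi_\nu\in C_c^\infty(B_\nu)$ with $\varphi_\nu\geq0$ and $|\nabla^k\varphi_\nu|\leq C\rho_\nu^{-k}$ for $k\leq n$.

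Let $L^1_c$ be the space of integrable functions with compact support. For $v\in L^1_c$ and $g\in C_c^\infty(\R^d)$, the \emph{cost} of the decomposition $v+g$ is the finite number
\[
S(v,g)=\int|v|\rho^{-n}+\sum_\nu\rho_\nu^d\sup_{B_\nu^*}|\nabla^ng|.
\]
Note that $\int|\nabla^ng|\leq CS(v,g)$.

\begin{theorem}\label{F1}
For every $u\in L^1_c$, there is a $g\in C_c^\infty(\R^d)$ with
\[
S(u-g,g)\leq C\int|Du|\,d\mu.
\]
\end{theorem}

\begin{proof}
Let $P_\nu\in\mathcal P$ be a best approximation of $u$ in $L^1(B_\nu')$, and let $e_\nu=\rho_\nu^{-n}\int_{B_\nu'}|u-P_\nu|$. If $(x,h)\in\Omega(B_\nu')$, then $|h|<\rho_\nu/2$ and $x\in B_\nu^*$, so $(x,h)\in W$ by \eqref{comp}. Lemma~\ref{whit} and the bounded overlap of the $B_\nu^*$ give
\[
\sum_\nu e_\nu\leq C\int|Du|\,d\mu.
\]
Only finitely many $P_\nu$ are non-zero, so $g=\sum_\nu\varphi_\nu P_\nu$ belongs to $C_c^\infty(\R^d)$. From $u-g=\sum_\nu\varphi_\nu(u-P_\nu)$ we get $\int|u-g|\rho^{-n}\leq C\sum_\nu e_\nu$.

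If $B_\nu$ meets $B_\lambda$, then $B_\lambda\subset B_\nu'\cap B_\lambda'$. By the equivalence of norms on $\mathcal P$, for $k\leq n$,
\[
\sup_{B_\lambda}|\nabla^k(P_\nu-P_\lambda)|\leq C\rho_\lambda^{-k-d}\int_{B_\lambda}|P_\nu-P_\lambda|\leq C\rho_\lambda^{n-k-d}(e_\nu+e_\lambda).
\]
Differentiate $g-P_\lambda=\sum_\nu\varphi_\nu(P_\nu-P_\lambda)$ by Leibniz' rule. This bounds $\rho_\lambda^d\sup_{B_\lambda}|\nabla^ng|$ by $C$ times the sum of the $e_\nu$ over the neighbors of $\lambda$. Each $B_\nu^*$ is covered by the balls $B_\lambda$ of its neighbors, so the sum in the definition of $S(u-g,g)$ is also at most $C\sum_\nu e_\nu$.
\end{proof}

\section{The second fundamental lemma}\label{S2}

We now replace $|Du|$ in Theorem~\ref{F1} by its negative part, and remove a set of pairs from the integral. Two estimates are needed. The first says that the positive and negative parts of a difference nearly cancel.

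\begin{lemma}\label{cancel}
For $v\in L^1_c$ and $g\in C_c^\infty(\R^d)$,
\[
\Bigl|\int D(v+g)\,d\mu\Bigr|\leq C\kappa\,S(v,g).
\]
\end{lemma}

\begin{proof}
Let $|t|\leq b$. If $(y-th,h)\in W$, then $|h|<\rho(y)+\kappa b|h|$, so $|h|<2\rho(y)$. For $|h|<2\rho(y)$ we have $|\rho(y-th)-\rho(y)|\leq2b\kappa\rho(y)\leq\rho(y)/25$. In particular,
\begin{equation}\label{wbound}
w(y-th,h)\leq C\rho(y)^{-n-d}\chi_{\{|h|<2\rho(y)\}}.
\end{equation}
For these $h$, the factors $\rho(y-th)^{-n-d}$ and $\rho(y)^{-n-d}$ differ by at most $C\kappa\rho(y)^{-n-d}$. Also, $\chi_W(y-th,h)=\chi_W(y,h)$ outside the shell $\bigl||h|-\rho(y)\bigr|\leq2b\kappa\rho(y)$, whose measure is at most $C\kappa\rho(y)^d$. Therefore
\begin{equation}\label{wdiff}
\int|w(y-th,h)-w(y,h)|\,dh\leq C\kappa\rho(y)^{-n}.
\end{equation}

Since $\sum_ia_i=0$,
\[
\int Dv\,d\mu=\int v(y)\sum_ia_i\int\bigl[w(y-b_ih,h)-w(y,h)\bigr]\,dh\,dy.
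\]
By \eqref{wdiff}, this has absolute value at most $C\kappa\int|v|\rho^{-n}$.

Taylor's formula with integral remainder gives a bounded function $\Phi$, depending only on $D$, such that
\begin{equation}\label{peano}
Dg(x,h)=\int_{-b}^b\Phi(t)\,\bigl((h\cdot\nabla)^ng\bigr)(x+th)\,dt.
\end{equation}
Hence
\[
\int Dg\,d\mu=\int_{-b}^b\Phi(t)\iint(h\cdot\nabla)^ng(y)\,w(y-th,h)\,dh\,dy\,dt.
\]
Both $w(y-th,h)$ and $w(y,h)$ vanish for $|h|\geq2\rho(y)$. So, by \eqref{wdiff}, replacing the first by the second changes the right side by at most $C\kappa\int|\nabla^ng|$. After this replacement, the substitution $h=\rho(y)\xi$ turns the double integral into
\[
\int_{\Gamma_1}\int_{\R^d}(\xi\cdot\nabla)^ng(y)\,dy\,d\xi,
\]
which is zero because $g$ has compact support.
\end{proof}

The second estimate says that a uniformly thin set of pairs contributes little.

\begin{lemma}\label{thin}
Let $Z\subset W$ and $G\subset\R^d$ be measurable, let $\tau>0$, and suppose that
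\begin{enumerate}
\item[(a)] $|Z\cap(B_\nu\times\R^d)|\leq\tau\rho_\nu^{2d}$ for all $\nu$;
\item[(b)] $|\{h:(y-b_ih,h)\in Z\}|\leq\tau\rho(y)^d$ for all $i$ and almost all $y\in G$.
\end{enumerate}
If $v\in L^1_c$ vanishes outside $G$ and $g\in C_c^\infty(\R^d)$, then
\[
\int_Z|D(v+g)|\,d\mu\leq C\tau\,S(v,g).
\]
\end{lemma}

\begin{proof}
Substitute $y=x+b_ih$ and use \eqref{wbound} and (b). This gives
\[
\int_Z|v(x+b_ih)|\,d\mu\leq C\tau\int|v|\rho^{-n}
\]
for each $i$. If $(x,h)\in W$ and $x\in B_\nu$, then $x+th\in B_\nu^*$ for $|t|\leq b$, so that $|Dg(x,h)|\leq C\rho_\nu^n\sup_{B_\nu^*}|\nabla^ng|$ by \eqref{peano}. By (a), $\mu(Z\cap(B_\nu\times\R^d))\leq C\tau\rho_\nu^{d-n}$. Summing over $\nu$ finishes the proof.
\end{proof}

\begin{theorem}\label{F2}
There are $\kappa,\eps>0$, depending only on $D$, $d$, and $\Gamma$, with the following property. Let $\rho$ be a $\kappa$-scale, and let $Z\subset W$ be a measurable set such that
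\begin{equation}\label{Zsmall}
|Z\cap(B_\nu^*\times\R^d)|\leq\eps\rho_\nu^{2d}\quad\text{for all }\nu.
\end{equation}
Then there is a measurable set $G\subset\R^d$ such that:
\begin{enumerate}
\item[(i)] $|G\cap B(x,s)|\geq\frac12|B(x,s)|$ whenever $s\geq\rho(x)$;
\item[(ii)] for every $f\in L^1_c$,
\[
\sigma:=\inf_{g\in C_c^\infty(\R^d)}S\bigl((f-g)\chi_G,g\bigr)\leq C\int_Y(Df)^-\,d\mu,
\]
where $Y=\{(x,h)\in W\setminus Z:x+b_ih\in G\text{ for all }i\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G$ be the set of $y$ such that
\[
|\{h:(y-b_ih,h)\in Z\}|\leq\sqrt\eps\,\rho(y)^d\quad\text{for all }i.
\]
If $y\in B_\nu$ and $(y-b_ih,h)\in W$, then $|h|<2.2\rho_\nu$ by \eqref{comp} and \eqref{wbound}. Hence
\begin{equation}\label{inside}
y-b_ih\in B_\nu^*\quad\text{and}\quad y+(b_j-b_i)h\in B_\nu^*\ \text{ for all }j.
\end{equation}
By Fubini's theorem and \eqref{Zsmall},
\[
\int_{B_\nu}|\{h:(y-b_ih,h)\in Z\}|\,dy\leq\eps\rho_\nu^{2d},
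\]
so $|B_\nu\setminus G|\leq C\sqrt\eps\,\rho_\nu^d$ by Chebyshev's inequality. If $s\geq\rho(x)$ and $B_\nu$ meets $B(x,s)$, then $\rho_\nu\leq s+\kappa(s+\rho_\nu/2)$, so $\rho_\nu\leq2s$ and $B_\nu\subset B(x,3s)$. The sum of $\rho_\nu^d$ over these $\nu$ is at most $Cs^d$, and therefore
\begin{equation}\label{Gbig}
|B(x,s)\setminus G|\leq C\sqrt\eps\,s^d\qquad(s\geq\rho(x)).
\end{equation}
This proves (i) for small $\eps$.

Next, we claim that $W\setminus Y$ and $G$ satisfy the hypotheses of Lemma~\ref{thin} with $\tau=C\sqrt\eps$. The pairs in $Z$ are accounted for by \eqref{Zsmall} and the definition of $G$. Any other pair $(x,h)$ in $W\setminus Y$ has $x+b_jh\notin G$ for some $j$. If $x\in B_\nu$, this point lies in $B_\nu^*\setminus G$, a set of measure at most $C\sqrt\eps\,\rho_\nu^d$ by \eqref{Gbig}. Integration in $x$, and then over $|h|<1.1\rho_\nu$, gives (a). For (b), let $x=y-b_ih$ with $y\in G\cap B_\nu$. Then necessarily $j\neq i$, and $y+(b_j-b_i)h\in B_\nu^*\setminus G$ by \eqref{inside}. Such $h$ form a set of measure at most $\sum_{j\neq i}|b_j-b_i|^{-d}|B_\nu^*\setminus G|$. This proves the claim.

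Now take any $g\in C_c^\infty(\R^d)$, and put $v=(f-g)\chi_G$ and $u=v+g$. Thus $u=f$ on $G$ and $u=g$ elsewhere; in particular, $Du=Df$ on $Y$. Theorem~\ref{F1}, applied to $u$, gives a function $g_1$ with
\[
\sigma\leq S\bigl((f-g_1)\chi_G,g_1\bigr)\leq S(u-g_1,g_1)\leq C\int|Du|\,d\mu.
\]
On the other hand, the identity $|a|=a+2a^-$ and Lemmas~\ref{cancel} and~\ref{thin} give
\[
\begin{aligned}
\int|Du|\,d\mu&\leq\Bigl|\int Du\,d\mu\Bigr|+2\int_{W\setminus Y}|Du|\,d\mu+2\int_Y(Df)^-\,d\mu\\
&\leq C(\kappa+\sqrt\eps)\,S(v,g)+2\int_Y(Df)^-\,d\mu.
\end{aligned}
\]
Combine the two inequalities and take the infimum over $g$:
\[
\sigma\leq C(\kappa+\sqrt\eps)\,\sigma+C\int_Y(Df)^-\,d\mu.
\]
Since $\sigma\leq S(f,0)<\infty$, part (ii) follows once $C(\kappa+\sqrt\eps)\leq\frac12$.
\end{proof}

\section{The proof of the Generalized Denjoy--Khintchine Theorem}\label{S3}

We need two standard consequences of the Poincar\'e inequality. In its iterated form, this says that for a ball $B$ of radius $s$ and a smooth $g$, there is a $P\in\mathcal P$ with
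\begin{equation}\label{poinc}
\sum_{k<n}s^k\int_B|\nabla^k(g-P)|\leq Cs^n\int_B|\nabla^ng|.
\end{equation}
By mollification, it remains true when $\nabla^ng$ is a measure, with the total variation on the right.

\begin{lemma}\label{half}
Let $B$ be a ball of radius $s$, let $G$ be measurable with $|G\cap B|\geq\frac12|B|$, and let $g\in C^\infty(\R^d)$. Then, for $0\leq k<n$,
\[
s^k\int_B|\nabla^kg|\leq Cs^n\int_B|\nabla^ng|+C\int_{G\cap B}|g|.
\]
\end{lemma}

\begin{proof}
We may take $B$ to be the unit ball. By \eqref{poinc} and the equivalence of norms on $\mathcal P$, it suffices to show that $\sup_B|P|\leq C\int_{G\cap B}|P|$ for $P\in\mathcal P$. If there were no such $C$, compactness would give a non-zero $P\in\mathcal P$ and sets $G_\ell\subset B$ of measure at least $\frac12|B|$ with $\int_{G_\ell}|P|\to0$. This is impossible, since the zero set of $P$ is null.
\end{proof}

\begin{lemma}\label{CZ}
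If $g\in L^1(B)$ and its $n$-th distributional derivatives are finite measures on the ball $B$, then $g$ is $n$ times approximately Peano differentiable almost everywhere in $B$.
\end{lemma}

\begin{proof}
By the differentiation theorem for measures, almost every $x\in B$ is a Lebesgue point of $g$ for which there is a polynomial $Q$ of degree at most $n$ such that $\nabla^n(g-Q)$ has total variation $o(r^d)$ on $B(x,r)$. By \eqref{poinc}, there are $P_r\in\mathcal P$ with $\int_{B(x,r)}|g-Q-P_r|=o(r^{n+d})$. Hence $\nabla^k(P_r-P_{r'})(x)=o(r^{n-k})$ for $k<n$, uniformly for $r/2\leq r'\leq r$. Summing over dyadic radii, we see that $P_r$ converges to some $P_0\in\mathcal P$, and that $\nabla^k(P_r-P_0)(x)=o(r^{n-k})$. Thus $P=Q+P_0$ satisfies $\int_{B(x,r)}|g-P|=o(r^{n+d})$, and $P(x)=g(x)$. Chebyshev's inequality on dyadic annuli gives the result.
\end{proof}

For the application to quantum derivatives, we let the coefficients depend on $h$.

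\begin{definition}\label{pert}
A \emph{perturbation} of $D$ is an expression $\Dt f(x,h)=\sum_ia_i(h)f(x+b_ih)$, where the $a_i(h)$ are Borel functions such that, as $h\to0$,
\[
a_i(h)\to a_i\qquad\text{and}\qquad\sum_ia_i(h)b_i^k=O(|h|^{n-k})\quad\text{for }0\leq k<n.
\]
\end{definition}

We prove Theorem~\ref{T3} with any perturbation $\Dt$ in place of $D$ in \eqref{hyp}. Write $R=\Dt-D$. From now on, $C$ may also depend on $\Dt$. When $\Dt=D$, all terms involving $R$ are zero.

\begin{proof}[Proof of Theorem~\ref{T3}]
Fix $\kappa$ and $\eps$ from Theorem~\ref{F2}. Two more constants, $\eps_0>0$ and $0<s\leq1$, will be chosen in Steps 2 and 3, independently of $f$.

\smallskip
\emph{Step 1. Reduction to uniform bounds.}
Fix a positive integer $N$ and a ball $B$ of radius $s$. Let $E$ be the set of $x\in B$ such that $|f(x)|\leq N$ and
\begin{equation}\label{EN}
|\{h\in\Gamma_r:\Dt f(x,h)<-Nr^n\}|\leq\eps_0r^d\quad\text{for }0<r<1/N.
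\end{equation}
By Fatou's lemma, it is enough to require \eqref{EN} for rational $r$, so $E$ is measurable by Tonelli's theorem. Fix a positive integer $J$, and let
\[
F=\{x\in E:|B(x,r)\setminus E|\leq\eps_0\kappa^dr^d\text{ for }0<r<1/J\}.
\]
By the density theorem, countably many of these measurable sets $F$ cover almost all points that satisfy \eqref{hyp}. So it suffices to prove the conclusion almost everywhere on one non-empty $F$.

Put $f_0=f\chi_E\in L^1_c$. Choose a positive $\delta<\min\{s,1/N,\kappa/(2J)\}$ so small that, for $0<|h|<\delta$, we have $|a_i(h)-a_i|\leq s$ and $|\sum_ia_i(h)b_i^k|\leq C|h|^{n-k}$ for $k<n$. For $0<t<\delta$, consider the $\kappa$-scale
\[
\rho(x)=\min\{\delta,\ t+\kappa\operatorname{dist}(x,F)\}.
\]

\smallskip
\emph{Step 2. The exceptional pairs.}
Let $Z$ be the set of $(x,h)\in W$ with $\rho(x)<\delta$ for which at least one of the following holds:
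\begin{itemize}
\item one of the points $x,x+b_0h,\dots,x+b_mh$ is not in $E$;
\item $x\in E$ and $\Dt f(x,h)<-N\rho(x)^n$.
\end{itemize}
To verify \eqref{Zsmall}, we may assume that $B_\nu^*$ contains a point $x'$ with $\rho(x')<\delta$. There is then an $x_0\in F$ with $|x'-x_0|<\rho(x')/\kappa\leq1.1\rho_\nu/\kappa$. For $(x,h)\in W$ with $x\in B_\nu^*$, the points $x$ and $x+b_ih$ are within $3\Lambda\rho_\nu\leq0.3\rho_\nu/\kappa$ of $x'$. So they lie in $B(x_0,2\rho_\nu/\kappa)$. Since $2\rho_\nu/\kappa<1/J$, the part of this ball outside $E$ has measure at most $2^d\eps_0\rho_\nu^d$.

Integrating in $x$ and then in $h$, we see that the pairs of the first kind with $x\in B_\nu^*$ have measure at most $C\eps_0\rho_\nu^{2d}$. The same bound holds for the pairs of the second kind, by \eqref{EN} with $r=\rho(x)$. Thus \eqref{Zsmall} holds if $\eps_0$ is a small enough multiple of $\eps$. Let $G$, $Y$, and $\sigma$ be given by Theorem~\ref{F2} for the function $f_0$. They depend on $t$.

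\smallskip
\emph{Step 3. A bound for $\sigma$ independent of $t$.}
Let $g\in C_c^\infty(\R^d)$, $v=(f_0-g)\chi_G$, and $S=S(v,g)$. Since $\rho\leq\delta<s$, we have $|G\cap B|\geq\frac12|B|$ and $\int_G|g|\leq\|f_0\|_1+s^nS$. Lemma~\ref{half} gives
\begin{equation}\label{lower}
\sum_{k<n}\int_B|\nabla^kg|\leq CsS+Cs^{-n}\|f_0\|_1.
\end{equation}

The pairs with $\rho(x)=\delta$ contribute at most $C\delta^{-n}\|f_0\|_1$ to $\int_Y(Df_0)^-\,d\mu$. For all other pairs in $Y$, we have $x\in E$, and the points $x+b_ih$ lie in $E\cap G$, where $f=f_0=v+g$. Hence
\[
Df_0(x,h)=\Dt f(x,h)-R(v+g)(x,h)\geq-N\rho(x)^n-|R(v+g)(x,h)|.
\]
By Theorem~\ref{F2},
\begin{equation}\label{sig}
\sigma\leq C\delta^{-n}\|f_0\|_1+CN|E|+C\int_{B\times\R^d}|R(v+g)|\,d\mu.
\end{equation}
For $(x,h)\in W$ with $x\in B_\nu$, Taylor's formula for $g$ at $x$ and the choice of $\delta$ give
\[
|R(v+g)(x,h)|\leq s\sum_i|v(x+b_ih)|+C|h|^n\Bigl(s\sup_{B_\nu^*}|\nabla^ng|+\sum_{k<n}|\nabla^kg(x)|\Bigr).
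\]
By \eqref{wbound} and \eqref{lower}, the last integral in \eqref{sig} is therefore at most $CsS+Cs^{-n}\|f_0\|_1$. Taking the infimum over $g$, we obtain $\sigma\leq A+Cs\sigma$, where $A<\infty$ does not depend on $t$, and $C$ depends only on $\Dt$, $d$, and $\Gamma$. We choose $s$ so that $Cs\leq\frac12$. Then $\sigma\leq2A$.

\smallskip
\emph{Step 4. Passage to the limit.}
Write $G_t$ for $G$, and choose $g_t\in C_c^\infty(\R^d)$ with
\[
S\bigl((f_0-g_t)\chi_{G_t},g_t\bigr)\leq2A+1.
\]
The integrals $\int|\nabla^ng_t|$ are bounded in $t$, and by \eqref{lower} the $g_t$ are bounded in the Sobolev space $W^{n,1}(B)$. By the Rellich--Kondrachov theorem, $g_t\to g$ in $L^1(B)$ along some sequence $t\to0$. The $n$-th derivatives of $g$ are finite measures on $B$.

On $F$ we have $\rho=t$ and $f_0=f$, so $\int_{F\cap G_t}|f-g_t|\leq(2A+1)t^n$. Along the sequence, therefore,
\begin{equation}\label{agree}
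\int_{F\cap G_t}|f-g|\to0.
\end{equation}
Suppose that $X=\{x\in F:|f(x)-g(x)|>\alpha\}$ has positive measure for some $\alpha>0$. Choose a ball $B'$, centered at a point of $X$, with $|X\cap B'|\geq\frac34|B'|$. Once $t$ is smaller than the radius of $B'$, Theorem~\ref{F2}(i) gives $|G_t\cap B'|\geq\frac12|B'|$. The integral in \eqref{agree} is then at least $\alpha|B'|/4$, a contradiction.

Thus $f=g$ almost everywhere on $F$. By Lemma~\ref{CZ} and the density theorem, $f$ is $n$ times approximately Peano differentiable almost everywhere on $F$.
\end{proof}

\section{The proof of the Generalized Denjoy--Young--Saks Theorem}\label{S4}

It remains to control $f$ on the set of density zero that approximate differentiation ignores. This is where the signs of the coefficients enter.

\begin{lemma}\label{slide}
Let $\Dt$ be a perturbation of $D$, let $f:\R^d\to\R$ be measurable, and let $0<p\leq\infty$. Let $E$ be the set of $x$ for which there is an integer $N\geq1$ such that, for $0<r<1/N$,
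\begin{equation}\label{unif}
\begin{cases}
\sup_{h\in\Gamma_r}\Dt f(x,h)^-\leq Nr^n&\text{if }p=\infty,\\[2pt]
\int_{\Gamma_r}\bigl(\Dt f(x,h)^-\bigr)^p\,dh\leq Nr^{np+d}&\text{if }p<\infty.
\end{cases}
\end{equation}
At almost every $x_0\in E$, the function $f$ is $n$ times approximately Peano differentiable, with a polynomial $P$, and for each $i$ with $b_i\neq0$ the function $u=f-P$ satisfies
\[
\begin{cases}
\sup_{B(x_0,r)}(a_iu)^-=o(r^n)&\text{if }p=\infty,\\[2pt]
\int_{B(x_0,r)}\bigl((a_iu)^-\bigr)^p=o(r^{np+d})&\text{if }p<\infty.
\end{cases}
\]
\end{lemma}

\begin{proof}
Every point of $E$ satisfies \eqref{hyp} for $\Dt$, by Chebyshev's inequality when $p<\infty$. So the first assertion was proved in Section~\ref{S3}.

Let $E_N$ be the set where \eqref{unif} holds with a given $N$. For $p<\infty$ it is measurable, and we put $\widehat E_N=E_N$. For $p=\infty$ it need not be measurable, and we let $\widehat E_N$ be a measurable hull of it. Thus $\widehat E_N\supset E_N$, and every measurable subset of $\widehat E_N$ of positive measure meets $E_N$. It suffices to consider a density point $x_0$ of $\widehat E_N$ at which $P$ exists.

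Fix $i$ with $b_i\neq0$, and fix $0<\theta<1$. The set
\[
T=\{z\in\widehat E_N:|u(z)|\leq\theta^n|z-x_0|^n\}
\]
has density $1$ at $x_0$. For $y\in B(x_0,r)$, let
\[
H_y=\{h\in\Gamma_{\theta r}:y-b_ih\in T\text{ and }y+(b_j-b_i)h\in T\text{ for all }j\neq i\}.
\]
The numbers $b_i$ and $b_j-b_i$ are non-zero, so
\[
|\Gamma_{\theta r}\setminus H_y|\leq C|B(x_0,(1+2b)r)\setminus T|=o(r^d).
\]
Hence, for small $r$, we have $|H_y|\geq\frac12|\Gamma_{\theta r}|$ for every $y\in B(x_0,r)$.

For $h\in H_y$ and $x=y-b_ih$,
\[
a_i(h)u(y)=\Dt f(x,h)-\Dt P(x,h)-\sum_{j\neq i}a_j(h)u(x+b_jh).
\]
By Definition~\ref{pert}, $\Dt P(x,h)=O(|h|^n)$ uniformly for $x$ near $x_0$, and $\frac12\leq a_j(h)/a_j\leq2$ for small $h$. Thus, for small $r$,
\begin{equation}\label{point}
\bigl(a_iu(y)\bigr)^-\leq2\Dt f(y-b_ih,h)^-+K(\theta r)^n\qquad(y\in B(x_0,r),\ h\in H_y),
\end{equation}
where $K$ is independent of $\theta$, $r$, $y$, and $h$.

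If $p=\infty$, the set $y-b_iH_y\subset\widehat E_N$ has positive measure, so we can choose $h\in H_y$ with $y-b_ih\in E_N$. This gives $(a_iu(y))^-\leq(2N+K)\theta^nr^n$ for all $y\in B(x_0,r)$.

If $p<\infty$, raise \eqref{point} to the power $p$ and integrate over $h\in H_y$ and $y\in B(x_0,r)$. On the right, substitute $x=y-b_ih$, which lies in $E_N\cap B(x_0,(1+b)r)$, and use \eqref{unif}. We get
\[
\tfrac12|\Gamma_1|(\theta r)^d\int_{B(x_0,r)}\bigl((a_iu)^-\bigr)^p\leq K'r^d(\theta r)^{np+d},
\]
with $K'$ independent of $\theta$ and $r$. In both cases, the lemma follows because $\theta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T2} and~\ref{T1}]
Choose a countable family of cones such that every cone contains one of them. Apply Lemma~\ref{slide}, with $\Dt=D$ and $p=\infty$, to $f$ and $-f$ in each of these cones. Let $x$ lie outside the resulting null sets.

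If $Df(x,h)/|h|^n$ has lower limit $-\infty$ and upper limit $+\infty$ in every cone, then (ii) holds. Otherwise, after replacing $f$ by $-f$ if necessary, its lower limit exceeds $-\infty$ in some cone, hence in a cone of the family. By the lemma, the approximate polynomial $P$ exists at $x$, and $u=f-P$ satisfies
\begin{equation}\label{oneside}
\bigl(a_iu(y)\bigr)^-=o(|y-x|^n)\quad\text{whenever }b_i\neq0.
\end{equation}
If $D$ is mixed, then \eqref{oneside} gives $u(y)=o(|y-x|^n)$, which is (i). For any $D$, if the upper limit is less than $+\infty$ in some cone, then \eqref{oneside} also holds for $-u$, and again (i) holds.

In the remaining case, $D$ is not mixed and the upper limit is $+\infty$ in every cone. The same is true of $Du(x,h)/|h|^n$, since $DP(x,h)=O(|h|^n)$. By \eqref{oneside} and $u(x)=0$, the lower limit of $Du(x,h)/|h|^n$ is at least $0$ in every cone. For each $\theta>0$, the $h$ with $|u(x+b_ih)|\leq\theta|b_ih|^n$ for all $i$ form a set of density $1$ at the origin. This set meets every $\Gamma_r$, so the lower limit equals $0$, and (iii) holds.

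The four alternatives are clearly exclusive. We have shown that (iii) and (iv) occur only on a null set when $D$ is mixed, and Example~\ref{E2} gives the converse. This proves Theorem~\ref{T2}. Theorem~\ref{T1} is the mixed case for $d=1$ and the cones $(0,\infty)$ and $(-\infty,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Condition \eqref{hypp} implies \eqref{unif} for some $N$. If $D$ is mixed, apply Lemma~\ref{slide} at two non-zero nodes whose coefficients have opposite signs. Under the hypothesis on $|Df|$, apply it to $f$ and to $-f$ at one non-zero node.
\end{proof}

We finish with three consequences in one variable.

\begin{corollary}
For a measurable $f:\R\to\R$ and any $n$-th generalized Riemann difference $D$, the set of $x$ where $Df(x,h)/h^n$ has limit, or approximate limit, $+\infty$ as $h\to0^+$ is null.
\end{corollary}

\begin{proof}
Such points satisfy \eqref{hyp} with $M=0$ and $\Gamma=(0,\infty)$. At almost all of them, Theorem~\ref{T3} gives an approximate polynomial $P$, and then the approximate limit is the finite number $P^{(n)}(x)$.
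\end{proof}

\begin{corollary}
Let $\sum_{j\in\mathbb Z}c_je^{ijx}$ be a real trigonometric series with bounded coefficients, and let $n\geq3$. At almost every $x$, the Riemann means
\[
c_0+\sum_{j\neq0}c_je^{ijx}\Bigl(\frac{\sin jh}{jh}\Bigr)^n
\]
either have a finite limit as $h\to0$, or have lower limit $-\infty$ and upper limit $+\infty$.
\end{corollary}

\begin{proof}
The means equal $\Delta_n^sf(x,2h)/(2h)^n$ for the continuous real function $f(x)=c_0x^n/n!+\sum_{j\neq0}c_j(ij)^{-n}e^{ijx}$. Apply Theorem~\ref{T1}.
\end{proof}

Finally, let $A_0(q),\dots,A_m(q)$ be continuous near $q=1$, with $A_i(1)=a_i$ and $\sum_iA_i(q)q^{kb_i}=0$ for $0\leq k<n$. They define an $n$-th \emph{quantum Riemann quotient}
\[
Qf(x,q)=\frac1{(q-1)^nx^n}\sum_{i=0}^mA_i(q)f(q^{b_i}x)\qquad(x\neq0).
\]
An example is $n!$ times the divided difference of $f$ at $q^{b_0}x,\dots,q^{b_n}x$, for any distinct exponents. Almost everywhere equivalence with the Peano derivative was proved in \cite{ACR} for the exponents $0,1,\dots,n$, and in \cite{AC} for certain symmetric quantum derivatives in $L^p$. It holds for all such quotients.

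\begin{corollary}
Let $f:\R\to\R$ be measurable, and suppose that $Qf(x,q)$ is bounded as $q\to1^+$ for each $x$ in a set $E$, in the ordinary sense, the approximate sense, or the sense of $L^p$ averages, $0<p<\infty$. Then $f$ is $n$ times Peano differentiable, in the same sense, almost everywhere on $E$. If $D$ is mixed, it is enough that $Qf(x,q)^-$ be bounded in that sense.
\end{corollary}

\begin{proof}
Put $a_i(h)=A_i(e^h)$. For $k<n$, let $\pi_k$ be the Taylor polynomial of $(\log z)^k$ of order $n-1$ at $z=1$. Then
\[
\sum_ia_i(h)(b_ih)^k=\sum_ia_i(h)\pi_k(e^{b_ih})+O(|h|^n)=O(|h|^n),
\]
so the $a_i(h)$ define a perturbation $\Dt$ of $D$. For $x=\pm e^y$ and $q=e^h$, the sum in $Qf(x,q)$ is $\Dt\psi(y,h)$, where $\psi(y)=f(\pm e^y)$. Apply the result of Section~\ref{S3} in the approximate case, and Lemma~\ref{slide} in the other two cases, to $\psi$ or $-\psi$, or to both, as in the proof of Theorem~\ref{T4}. This gives the conclusion for $\psi$. All three kinds of Peano differentiability are preserved by the smooth change of variable $x=\pm e^y$.
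\end{proof}

\end{document}
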